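\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Universality of KPZ equation without multiscale analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gon\c{c}alves and Jara that the stationary density fluctuations of weakly asymmetric speed-change exclusion processes are tight, and that their limit points are energy solutions of the KPZ equation. The second-order Boltzmann-Gibbs principle is obtained for all local functions at once, from an elementary comparison of two monomials of the same degree. No spectral gap, equivalence of ensembles or multiscale analysis is used.
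\end{abstract}

\maketitle

\section{Introduction}

The equation of Kardar, Parisi and Zhang \cite{KPZ} describes the height of a randomly growing interface. In one dimension, the slope $\mc Y_t$ of the interface formally solves
\[
\partial_t \mc Y_t = D \Delta \mc Y_t + \lambda \nabla \mc Y_t^2 + \sigma \nabla \mc W_t,
\]
where $\mc W_t$ is a space-time white noise. At stationarity $\mc Y_t$ is a white noise in space, so its square has no classical meaning. Bertini and Giacomin \cite{BG} derived the Cole-Hopf solution from the weakly asymmetric simple exclusion process, through a transformation special to that model. Gon\c{c}alves and Jara \cite{GJ10,GJ14} introduced {\em energy solutions}, and proved that these describe the stationary fluctuations of every weakly asymmetric, gradient, speed-change exclusion process. Gubinelli and Perkowski \cite{GP18} later proved uniqueness for a version of this notion that includes a condition on the time-reversed process.

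The difficulty of the theorem of Gon\c{c}alves and Jara lies in the {\em second-order Boltzmann-Gibbs principle}. Inside a space-time sum, it replaces a local function by a quadratic polynomial of the density in a box of size $\ell$. The original proof combines the Kipnis-Varadhan inequality, a sharp spectral gap estimate and a second-order equivalence of ensembles. It reaches the size $\ell$ by repeatedly doubling the box, as in \cite{Gon}. This scheme was extended to other models in \cite{GJSe}, and doubling arguments remain in use \cite{GRS,Gab}.

Several simplifications are known. For simple exclusion there is a resolvent method \cite{Ass}. Franco, Gon\c{c}alves and Simon \cite{FGS} and Gon\c{c}alves, Jara and Simon \cite{GJSi} removed the spectral gap by decomposing polynomials in a suitable way. The proof in \cite{GJSi} covers speed-change models, but it keeps the multiscale analysis and treats degree two and higher degrees separately. For the product of two neighboring variables there is a direct argument with no doubling; see Hayashi \cite[Section 4]{Hay} and also Jara and Moreno Flores \cite{JM}. It uses a splitting adapted to that product, whereas the current of a speed-change process contains monomials of any shape and degree.

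In this article all these monomials are handled by one observation (Lemma \ref{l.mon}):
\begin{quote}
{\em Any two centered monomials of the same degree $d \geq 2$, in a box of size $\ell$, can be exchanged for each other at a cost of order $\ell$.}
\end{quote}
To see this we slide one point of a monomial while the other points stay fixed. After summing over translations, the terms that meet at a given bond are orthogonal, so the costs of the steps simply add up. No block average has appeared so far. We average only at the end, over all monomials of degree $d$ in the box, and the result has variance of order $\ell^{-d}$. Degree two gives the square of the density, and higher degrees are negligible. The resulting bound also contains the classical Boltzmann-Gibbs principle, and it yields the tightness of the drift and the energy estimate for the nonlinear term.

The closest earlier arguments are those of \cite{GJSi} and \cite{Hay}. When a single point stays fixed, our computation for one slide is essentially the one-block lemma of \cite[Section 4]{Hay}. Moving along paths of exchanges is a classical device \cite{DS}, the averages we use are Hoeffding's $U$-statistics \cite{Hoe}, and a degree-by-degree analysis in a Gaussian setting appears in \cite{GP16}. What we add is the comparison of two arbitrary monomials before any averaging, which removes both the iteration over scales and the separate treatment of each shape and degree. The passage to the limit follows the martingale scheme of \cite{GJ10}. Our argument relies on the product form of the invariant measure, and we make no claim about the other models to which the spectral gap method applies.

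In Section \ref{s2} we describe the model and state the theorem. In Section \ref{s3} we prove the second-order Boltzmann-Gibbs principle, including the form of the Kipnis-Varadhan inequality that it needs. In Section \ref{s4} we prove tightness and identify the limit points. Apart from the construction of the process, we quote only general facts on martingales and weak convergence.

\section{Notation and results}
\label{s2}

\subsection{The model}
\label{s2.1}
Let $\Omega=\{0,1\}^{\bb Z}$. We write $\tau_x\eta(z)=\eta(x+z)$ and $\tau_x f(\eta)=f(\tau_x\eta)$. The configuration $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged, and $\nabla_{x,x+1}f(\eta)=f(\eta^{x,x+1})-f(\eta)$. A function is {\em local} if it depends on finitely many coordinates. We fix a local function $c$ with the following properties:
\begin{itemize}
\item[i)] $\epsilon_0\le c\le\epsilon_0^{-1}$ for some $\epsilon_0>0$;
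\item[ii)] $c$ does not depend on $\eta(0)$ and $\eta(1)$;
\item[iii)] $c(\eta)(\eta(1)-\eta(0))=\tau_1h(\eta)-h(\eta)$ for some local function $h$.
\end{itemize}
Fix $a\in\bb R$. For integers $n\ge \max\{1,a^2\}$, let $p_n+q_n=1$ and $p_n-q_n=a/\sqrt n$, and put
\[
w_n(\eta)=c(\eta)\big\{p_n\eta(0)(1-\eta(1))+q_n\eta(1)(1-\eta(0))\big\},\qquad
L_nf=n^2\sum_{x\in\bb Z}\tau_xw_n\,\nabla_{x,x+1}f .
\]
The closure of $L_n$ in $\mc C(\Omega)$, starting from local functions, generates a Feller process $\eta^n_t$ \cite[Chapter I]{Lig}.

Let $\nu_\sigma$ be the Bernoulli product measure of density $\sigma$. We fix $\rho\in(0,1)$, and denote by $\<\cdot,\cdot\>_\rho$ and $\|\cdot\|_\rho$ the inner product and norm of $L^2(\nu_\rho)$. Notice that
\[
w_n(\eta^{0,1})-w_n(\eta)=\tfrac{a}{\sqrt n}(\tau_1h-h)(\eta),\qquad
w_n(\eta^{0,1})+w_n(\eta)=c(\eta)(\eta(0)-\eta(1))^2 .
\]
Exchanges preserve $\nu_\rho$. Hence the first identity gives, for $g$ local and $N$ large,
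\[
\int L_ng\,d\nu_\rho=an^{3/2}\int g\,(\tau_{N+1}h-\tau_{-N}h)\,d\nu_\rho=0 ,
\]
so $\nu_\rho$ is invariant. Since $\int L_n(g^2)d\nu_\rho=0$, the second identity gives
\begin{equation}
\label{e.dir}
\<g,-L_ng\>_\rho=\frac{n^2}{2}\sum_x\int\tau_xw_n\,(\nabla_{x,x+1}g)^2d\nu_\rho
\ge\frac{\epsilon_0n^2}{4}\sum_x\|\nabla_{x,x+1}g\|_\rho^2 .
\end{equation}
The process always starts from $\nu_\rho$ and runs on a fixed interval $[0,T]$. Its expectation is denoted by $\bb E_n$.

\subsection{The density field}
\label{s2.2}
Let $\chi(\sigma)=\sigma(1-\sigma)$ and $\bar\eta(x)=\eta(x)-\rho$. For a finite set $A\subset\bb Z$, the {\em monomial} $\xi_A=\prod_{x\in A}\bar\eta(x)$ has {\em degree} $|A|$. Monomials are orthogonal, $\|\xi_A\|_\rho^2=\chi(\rho)^{|A|}\le1$, and each local function has a unique finite expansion $f=\sum_A\hat f(A)\xi_A$. The function $\psi_f(\sigma)=\int f\,d\nu_\sigma$ equals $\sum_A\hat f(A)(\sigma-\rho)^{|A|}$, and therefore
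\begin{equation}
\label{e.taylor}
\sum_{|A|=d}\hat f(A)=\frac{\psi_f^{(d)}(\rho)}{d!}.
\end{equation}

We set $\varphi=\psi_h$ and $\beta=\chi\psi_c$. Comparing the terms of degree one in iii), and using ii), we see that the part of degree one of $h$ is $\psi_c(\rho)\bar\eta(0)$. Thus $\varphi'(\rho)=\psi_c(\rho)$, and
\begin{equation}
\label{e.ein}
\int w_n\,d\nu_\rho=\beta(\rho)=\chi(\rho)\varphi'(\rho).
\end{equation}

Let $v=a\beta'(\rho)$. The {\em density fluctuation field} acts on $G$ in the Schwartz space $\mc S(\bb R)$ by
\[
\mc Y^n_t(G)=\frac1{\sqrt n}\sum_{x\in\bb Z}\bar\eta^n_t(x)\,G\Big(\frac xn-v\sqrt n\,t\Big).
\]
We use the same formula for bounded $G$ of compact support. The proof in \cite{GJ10} is written for $v=0$; here $v$ is arbitrary.

\subsection{KPZ equation}
\label{s2.3}
The limiting equation is
\begin{equation}
\label{e.kpz}
d\mc Y_t=\frac{\varphi'(\rho)}2\Delta\mc Y_t\,dt-\frac{a\beta''(\rho)}2\nabla\mc Y_t^2\,dt+\sqrt{\chi(\rho)\varphi'(\rho)}\,\nabla d\mc W_t .
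\end{equation}
Write $\|G\|_1^2=\int G'(u)^2du$ and $i_\epsilon(u)=\epsilon^{-1}\mathbf 1_{(u,u+\epsilon]}$. Let $\mc Y$ have paths in $\mc C([0,T],\mc S'(\bb R))$, and suppose that each $\mc Y_t$ is a white noise of variance $\chi(\rho)$. Then $\mc Y_t(\phi)$ extends by isometry to $\phi\in L^2(\bb R)$, and we can define
\[
\mc I_{s,t}(G)=\int_s^t\mc Y_r(G'')\,dr,\qquad
\mc A^\epsilon_{s,t}(G)=\int_s^t\!\!\int_{\bb R}\mc Y_r(i_\epsilon(u))^2\,\frac{G(u+\epsilon)-G(u)}{\epsilon}\,du\,dr .
\]
Following \cite{GJ10}, such a process is a {\em stationary energy solution} of \eqref{e.kpz} if there are an adapted process $\mc A$ with paths in $\mc C([0,T],\mc S'(\bb R))$ and a constant $\kappa$ such that, for all $G\in\mc S(\bb R)$, $0\le s<t\le T$ and $\epsilon\in(0,1)$:
\begin{itemize}
\item[a)] $\mc A_t(G)=\lim_{\epsilon\to0}\mc A^\epsilon_{0,t}(G)$;
\item[b)] the process
\[
M_t(G)=\mc Y_t(G)-\mc Y_0(G)-\frac{\varphi'(\rho)}2\mc I_{0,t}(G)-\frac{a\beta''(\rho)}2\mc A_t(G)
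\]
is a martingale with quadratic variation $\chi(\rho)\varphi'(\rho)\|G\|_1^2\,t$;
\item[c)] with $\mc A_{s,t}=\mc A_t-\mc A_s$,
\begin{align}
E[\mc I_{s,t}(G)^2]&\le\kappa(t-s)\|G\|_1^2,\label{e.en1}\\
E[(\mc A_{s,t}(G)-\mc A^\epsilon_{s,t}(G))^2]&\le\kappa\,\epsilon\,(t-s)\|G\|_1^2.\label{e.en2}
\end{align}
\end{itemize}
For us the limit in a) holds in $L^2$, and the filtration is the completed one generated by $\mc Y$. The following statements are Theorem 2.4 and Corollary 2.5 of \cite{GJ10}.

\begin{theorem}[Equilibrium fluctuations]
\label{t.main}
The sequence $\{\mc Y^n\}_n$ is tight in $\mc D([0,T],\mc S'(\bb R))$, and each of its limit points is a stationary energy solution of \eqref{e.kpz}.
\end{theorem}

\begin{corollary}
\label{c.hol}
Each limit point satisfies $E[\mc A_{s,t}(G)^2]\le C(t-s)^{3/2}\|G\|_1^2$, and $t\mapsto\mc Y_t(G)$ is almost surely H\"older continuous of every order less than $1/4$.
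\end{corollary}

\section{Second-order Boltzmann-Gibbs principle}
\label{s3}

A {\em weight} is a family $H=\{H_x\}_{x\in\bb Z}$ of continuous real functions on $[0,T]$ with $\sum_x\sup_r|H_x(r)|<\infty$. For a weight $H$, a local function $f$ and $0\le s<t\le T$, let
\[
\Gamma_{s,t}(f;H)=\int_s^t\sum_{x\in\bb Z}H_x(r)\,\tau_xf(\eta^n_r)\,dr,\qquad
\|H\|_*^2=\sup_{r\le T}\sum_{x\in\bb Z}H_x(r)^2 .
\]
For an interval $\Lambda\subset\bb Z$ with $\ell$ sites, define
\[
f^\circ=f-\psi_f(\rho)-\psi_f'(\rho)\bar\eta(0),\qquad
Q_\Lambda=\Big(\frac1\ell\sum_{y\in\Lambda}\bar\eta(y)\Big)^2-\frac{\chi(\rho)}\ell .
\]
In this section $C$ denotes constants that depend only on $f$, $\rho$ and $\epsilon_0$.

\begin{theorem}[Second-order Boltzmann-Gibbs principle]
\label{t.bg}
Let $f$ be local. For every weight $H$, every $\ell\ge1$ and every interval $\Lambda\subset[-\ell,\ell]$ with $\ell$ sites,
\begin{equation}
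\label{e.bg}
\bb E_n\Big[\Gamma_{s,t}\big(f^\circ-\tfrac12\psi_f''(\rho)Q_\Lambda;H\big)^2\Big]\le C\Big\{\frac{(t-s)\ell}{n^2}+\frac{(t-s)^2}{\ell^2}\Big\}\|H\|_*^2 .
\end{equation}
Moreover,
\begin{equation}
\label{e.32}
\bb E_n\big[\Gamma_{s,t}(f^\circ;H)^2\big]\le C\,\frac{(t-s)^{3/2}}n\,\|H\|_*^2 .
\end{equation}
\end{theorem}

By truncation and dominated convergence, in the proofs of this section we may assume that only finitely many $H_x$ are nonzero.

\subsection{Elements of proof}
\label{s3.1}
We need two bounds. The first uses only stationarity. Suppose that $g$ has mean zero under $\nu_\rho$ and depends only on the coordinates in an interval of $k$ sites. Then $\tau_xg$ and $\tau_yg$ are independent for $|x-y|\ge k$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\label{e.static}
\bb E_n\big[\Gamma_{s,t}(g;H)^2\big]\le2k\,(t-s)^2\,\|g\|_\rho^2\,\|H\|_*^2 .
\end{equation}

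The second is a special case of the Kipnis-Varadhan inequality \cite{KV,CLO}. No supremum in time is needed, so a standard energy identity proves it.

\begin{proposition}
\label{p.kv}
Let $F_r=\sum_zW_z(r)\,(\eta(z)-\eta(z+1))$, where $z$ runs over a finite set. Assume that each $W_z(r)$ is continuous in $r$, and is a function of a fixed finite set of coordinates that excludes $\eta(z)$ and $\eta(z+1)$. Then
\[
\bb E_n\Big[\Big(\int_s^tF_r(\eta^n_r)\,dr\Big)^2\Big]\le\frac2{\epsilon_0n^2}\int_s^t\sum_z\|W_z(r)\|_\rho^2\,dr .
\]
\end{proposition}

\begin{proof}
Put $b_r=(\epsilon_0n^2)^{-1}\sum_z\|W_z(r)\|^2_\rho$. The $z$-th term of $F_r$ changes sign under $\eta\mapsto\eta^{z,z+1}$. Hence, for local $g$,
\[
\<F_r,g\>_\rho=-\frac12\sum_z\int W_z(r)\,(\eta(z)-\eta(z+1))\,\nabla_{z,z+1}g\,d\nu_\rho .
\]
By Cauchy-Schwarz and \eqref{e.dir},
\begin{equation}
\label{e.dual}
\<F_r,g\>_\rho^2\le b_r\,\<g,-L_ng\>_\rho .
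\end{equation}
This extends to the domain of $L_n$, since local functions form a core.

Let $P_r$ be the semigroup of the process and let $V_r=\int_r^tP_{r'-r}F_{r'}\,dr'$. Then $V_r$ is in the domain of $L_n$, $V_t=0$ and $-\partial_rV_r=L_nV_r+F_r$. By the Markov property, the expectation in the statement equals $2X$, where
\[
X=\int_s^t\<F_r,V_r\>_\rho\,dr=\frac12\|V_s\|_\rho^2+\int_s^t\<V_r,-L_nV_r\>_\rho\,dr .
\]
Now \eqref{e.dual} gives $X\le(\int_s^tb_r\,dr)^{1/2}X^{1/2}$, that is, $X\le\int_s^tb_r\,dr$.
\end{proof}

\subsection{The comparison of monomials}
\label{s3.2}

\begin{lemma}
\label{l.mon}
Let $A$ and $B$ be subsets of an interval of $k$ sites, with $|A|=|B|=d$. If $d\ge2$, then
\[
\bb E_n\big[\Gamma_{s,t}(\xi_A-\xi_B;H)^2\big]\le\frac{8d^2}{\epsilon_0}\,\frac{(t-s)\,k}{n^2}\,\|H\|_*^2 .
\]
If $d=1$, the same holds with $k^2$ in place of $k$.
\end{lemma}

\begin{proof}
Consider first a single {\em slide}: $A=D\cup\{y\}$ and $B=D\cup\{y'\}$, where $y<y'$ and $D\cap[y,y']=\varnothing$. Then $\xi_A-\xi_B=\xi_D\sum_{j=y}^{y'-1}(\eta(j)-\eta(j+1))$. Collecting the terms that involve the same bond, we get
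\[
\sum_xH_x\,\tau_x(\xi_A-\xi_B)=\sum_zW_z\,(\eta(z)-\eta(z+1)),\qquad
W_z=\sum_{j=y}^{y'-1}H_{z-j}\,\xi_{D+z-j}.
\]
Since $j,j+1\notin D$, the function $W_z$ does not depend on $\eta(z)$ or $\eta(z+1)$. If $d\ge2$, the set $D$ is not empty, so its translates are distinct and the monomials in $W_z$ are orthogonal. Therefore
\[
\sum_z\|W_z\|_\rho^2\le\sum_z\sum_{j=y}^{y'-1}H_{z-j}^2\le k\,\|H\|_*^2 .
\]
If $d=1$, Cauchy-Schwarz gives this bound with $k^2$ instead. By Proposition \ref{p.kv}, the lemma holds for a slide with the constant $2/\epsilon_0$.

In general, take the interval to be $\{b+1,\dots,b+k\}$. Slide the leftmost point of $A$ to $b+1$, then the next point to $b+2$, and so on. No point has to cross another. Doing the same for $B$, we connect $A$ to $B$ by at most $2d$ slides, and Minkowski's inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.bg}]
Let $f$ depend on the coordinates in $[-m,m]$, with $m\ge1$. For $\ell\le2m$, \eqref{e.bg} follows from \eqref{e.static}, so we assume $\ell>2m$. For $1\le d\le2m+1$, let $U_d$ be the average of the monomials of degree $d$ in $\Lambda$. By orthogonality,
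\[
U_d=\binom\ell d^{-1}\sum_{B\subset\Lambda,\,|B|=d}\xi_B
\qquad\text{satisfies}\qquad
\|U_d\|_\rho^2\le\binom\ell d^{-1}\le\frac C{\ell^d}.
\]
Expanding the square in $Q_\Lambda$ and using $\bar\eta(y)^2=\chi(\rho)+(1-2\rho)\bar\eta(y)$, we find
\begin{equation}
\label{e.Q}
Q_\Lambda=U_2+\ell^{-1}\big\{(1-2\rho)U_1-U_2\big\}.
\end{equation}
Put $\alpha_d=\psi_f^{(d)}(\rho)/d!$. By \eqref{e.taylor},
\begin{align*}
f^\circ-\alpha_2Q_\Lambda
&=\sum_{|A|=1}\hat f(A)\,(\xi_A-\xi_{\{0\}})+\sum_{|A|\ge2}\hat f(A)\,(\xi_A-U_{|A|})\\
&\quad+\Big\{\alpha_2(U_2-Q_\Lambda)+\sum_{d=3}^{2m+1}\alpha_dU_d\Big\}.
\end{align*}
For the first sum we use Lemma \ref{l.mon} with $k=2m+1$. In the second sum, $\xi_A-U_{|A|}$ is an average of differences $\xi_A-\xi_B$ with $A,B\subset[-\ell,\ell]$ and $|A|=|B|\ge2$. We use Minkowski's inequality and Lemma \ref{l.mon} with $k=2\ell+1$. These two sums contribute at most $C(t-s)\ell n^{-2}\|H\|_*^2$. The function in braces depends only on the coordinates in $\Lambda$, has mean zero, and has variance at most $C\ell^{-3}$ by \eqref{e.Q}. By \eqref{e.static} it contributes at most $C(t-s)^2\ell^{-2}\|H\|_*^2$. This proves \eqref{e.bg}.

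Since $Q_\Lambda$ has mean zero and $\|Q_\Lambda\|_\rho^2\le C\ell^{-2}$, \eqref{e.bg} and \eqref{e.static} give
\[
\bb E_n\big[\Gamma_{s,t}(f^\circ;H)^2\big]\le C\Big\{\frac{(t-s)\ell}{n^2}+\frac{(t-s)^2}\ell\Big\}\|H\|_*^2 .
\]
If $n\sqrt{t-s}\ge1$, the choice $\ell=\lceil n\sqrt{t-s}\,\rceil$ yields \eqref{e.32}. Otherwise $(t-s)^2\le(t-s)^{3/2}/n$, and \eqref{e.32} follows directly from \eqref{e.static}.
\end{proof}

\section{Proof of the equilibrium fluctuations}
\label{s4}

Fix $G\in\mc S(\bb R)$. From now on, $C$ may depend on the model, and $C_G$ also on $G$ and $T$. With $u=x/n-v\sqrt n\,r$, we define the weights $\nabla^nG$, $\Delta^nG$ and $E^n$ by
\begin{gather*}
\nabla^n_xG(r)=n\{G(u+1/n)-G(u)\},\qquad
\Delta^n_xG(r)=n\{\nabla^n_xG(r)-\nabla^n_{x-1}G(r)\},\\
E^n_x(r)=\frac{\varphi'(\rho)}{2\sqrt n}\{\Delta^n_xG(r)-G''(u)\}+v\{\nabla^n_xG(r)-G'(u)\}.
\end{gather*}
Jensen's inequality and Taylor's formula give
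\begin{equation}
\label{e.wts}
\|\nabla^nG\|_*^2\le n\|G\|_1^2,\qquad\|\Delta^nG\|_*^2\le C_G\,n,\qquad\|E^n\|_*^2\le C_G/n .
\end{equation}

Let $J=\frac a2c(\eta)(\eta(0)-\eta(1))^2$, so that $\psi_J=a\beta$. By iii), the instantaneous current from $0$ to $1$ is $n^2\{\frac12(h-\tau_1h)+n^{-1/2}J\}$. Dynkin's formula and a summation by parts show that
\begin{align*}
M^n_t(G)=\mc Y^n_t(G)-\mc Y^n_0(G)&-\Gamma_{0,t}\big(h;\tfrac1{2\sqrt n}\Delta^nG\big)-\Gamma_{0,t}(J;\nabla^nG)\\
&+v\sqrt n\int_0^t\mc Y^n_r(G')\,dr
\end{align*}
is a martingale, with predictable quadratic variation
\begin{equation}
\label{e.qv}
\<M^n(G)\>_t=\Gamma_{0,t}\big(w_n;n^{-1}(\nabla^nG)^2\big).
\end{equation}
We substitute $h=\varphi(\rho)+\varphi'(\rho)\bar\eta(0)+h^\circ$ and $J=a\beta(\rho)+v\bar\eta(0)+J^\circ$. The constants disappear because $\nabla^n_xG$ and $\Delta^n_xG$ sum to zero over $x$. We obtain
\begin{equation}
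\label{e.dec}
\mc Y^n_t(G)=\mc Y^n_0(G)+\frac{\varphi'(\rho)}2\mc I^n_{0,t}(G)+\frac{a\beta''(\rho)}2\mc A^n_{0,t}(G)+R^n_{0,t}(G)+M^n_t(G),
\end{equation}
where, with $\tilde J=J^\circ-\frac12a\beta''(\rho)\xi_{\{0,1\}}$,
\begin{gather*}
\mc I^n_{s,t}(G)=\int_s^t\mc Y^n_r(G'')\,dr,\qquad
\mc A^n_{s,t}(G)=\Gamma_{s,t}(\xi_{\{0,1\}};\nabla^nG),\\
R^n_{s,t}(G)=\Gamma_{s,t}\big(h^\circ;\tfrac1{2\sqrt n}\Delta^nG\big)+\Gamma_{s,t}(\tilde J;\nabla^nG)+\Gamma_{s,t}(\bar\eta(0);E^n).
\end{gather*}
Both $\xi_{\{0,1\}}$ and $\tilde J$ satisfy $f^\circ=f$. Therefore \eqref{e.32}, \eqref{e.static} and \eqref{e.wts} give
\begin{equation}
\label{e.inc}
\begin{gathered}
\bb E_n[\mc A^n_{s,t}(G)^2]\le C(t-s)^{3/2}\|G\|_1^2,\\
\bb E_n[\mc I^n_{s,t}(G)^2]+\bb E_n[R^n_{s,t}(G)^2]\le C_G(t-s)^{3/2}.
\end{gathered}
\end{equation}
The same bounds show that the first and third terms of $R^n_{0,t}(G)$ have second moment at most $C_G/n$. Since $\psi_{\tilde J}''(\rho)=0$, \eqref{e.bg} bounds the second moment of the middle term by $C_G(\ell/n+n/\ell^2)$. Taking $\ell=\lceil n^{2/3}\rceil$, we get
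\begin{equation}
\label{e.rem}
\bb E_n[R^n_{0,t}(G)^2]\le C_G\,n^{-1/3}.
\end{equation}

\subsection{Tightness of the density field}
\label{s4.1}
A sequence of real processes is {\em $\mc C$-tight} if it is tight in $\mc D([0,T],\bb R)$ and its limit points have continuous paths. This property is preserved by finite sums. We use three classical criteria.

\begin{proposition}
\label{p.crit}
\leavevmode
\begin{itemize}
\item[1)] {\em (Kolmogorov \cite[Theorem 12.3]{Bil})} Continuous real processes $X^n$ with $X^n_0=0$ and $\sup_nE[(X^n_t-X^n_s)^2]\le K|t-s|^{3/2}$, for some $K$ and all $s,t$, are $\mc C$-tight.
\item[2)] {\em (Martingale central limit theorem \cite[Theorem 7.1.4]{EK})} Let $M^n$ be square-integrable martingales starting at $0$, whose jumps are bounded by constants tending to $0$. If $\<M^n\>$ is continuous and $\<M^n\>_t\to\sigma^2t$ in probability for each $t$, then $M^n$ converges in distribution to a Brownian motion of variance $\sigma^2t$.
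\item[3)] {\em (Mitoma \cite{Mit})} Let $\mc E$ be a nuclear Fr\'echet space, and let $X^n$ have paths in $\mc D([0,T],\mc E')$. If $X^n(G)$ is $\mc C$-tight for each $G\in\mc E$, then $X^n$ is tight, every subsequence has a further subsequence that converges in distribution, and the limits have continuous paths.
\end{itemize}
\end{proposition}

For fixed $t$, the variable $\mc Y^n_t(G)$ is a sum of independent centered terms bounded by $\|G\|_\infty/\sqrt n$, and its variance tends to $\chi(\rho)\int G^2$. It therefore converges to a centered Gaussian with that variance. In particular $\mc Y^n_0(G)$ is tight. By \eqref{e.inc} and 1), the processes $\mc I^n_{0,\cdot}(G)$, $\mc A^n_{0,\cdot}(G)$ and $R^n_{0,\cdot}(G)$ are $\mc C$-tight.

The jumps of $M^n(G)$ are at most $n^{-3/2}\|G'\|_\infty$. By \eqref{e.qv} and \eqref{e.ein}, the mean of $\<M^n(G)\>_t$ tends to $\chi(\rho)\varphi'(\rho)\|G\|_1^2\,t$. By \eqref{e.static}, its variance is at most $C_G/n$. Thus 2) shows that
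\begin{equation}
\label{e.bm}
M^n(G)\text{ converges to a Brownian motion of variance }\chi(\rho)\varphi'(\rho)\|G\|_1^2\,t .
\end{equation}
By \eqref{e.dec}, $\mc Y^n(G)$ is $\mc C$-tight. Applying 3) with $\mc E=\mc S(\bb R)\times\mc S(\bb R)$, we conclude that the pair $(\mc Y^n,\mc A^n_{0,\cdot})$ is tight, with continuous limit points. In particular $\mc Y^n$ is tight.

\subsection{Limit points of the density field}
\label{s4.2}
Let $\mc Y$ be a limit point of $\mc Y^n$. We pass to a subsequence along which $(\mc Y^n,\mc A^n_{0,\cdot})$ converges in distribution to a pair $(\mc Y,\mc A)$ with continuous paths. By Section \ref{s4.1}, each $\mc Y_t$ is a white noise of variance $\chi(\rho)$. We check c), a) and b), in this order. Recall that upper bounds on second moments are preserved under convergence in distribution.

\subsubsection*{The linear term}
By \eqref{e.static} and Taylor's formula, $\mc I^n_{s,t}(G)$ differs from
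\[
\Gamma_{s,t}\big(\bar\eta(0);n^{-1/2}\Delta^nG\big)=\Gamma_{s,t}\big(\xi_{\{0\}}-\xi_{\{1\}};\sqrt n\,\nabla^nG\big)
\]
by a term that tends to $0$ in $L^2$. By Lemma \ref{l.mon} and \eqref{e.wts}, the right side has second moment at most $C(t-s)\|G\|_1^2$. Since $\mc I^n_{s,t}(G)$ converges in distribution to $\mc I_{s,t}(G)$, we obtain \eqref{e.en1}.

\subsubsection*{The quadratic term}
Fix $\epsilon\in(0,1)$, and let $\ell=\lceil\epsilon n\rceil$ and $\epsilon_n=\ell/n$. Write $K_\epsilon(u)=(G(u+\epsilon)-G(u))/\epsilon$ and $\bb L^n_r=n^{-1}\bb Z-v\sqrt n\,r$. Let $\Lambda_i=\{1-i,\dots,\ell-i\}$ for $0\le i<\ell$. At time $r$, with $u=x/n-v\sqrt n\,r$,
\[
\frac1\ell\sum_{i=0}^{\ell-1}\nabla^n_{x+i}G(r)=K_{\epsilon_n}(u),\qquad
\tau_xQ_{\Lambda_0}(\eta^n_r)=\frac1n\mc Y^n_r(i_{\epsilon_n}(u))^2-\frac{\chi(\rho)}\ell .
\]
Since $Q_{\Lambda_i}=\tau_{-i}Q_{\Lambda_0}$ and $K_{\epsilon_n}$ sums to zero over $\bb L^n_r$, it follows that
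\[
\frac1\ell\sum_{i=0}^{\ell-1}\Gamma_{s,t}(Q_{\Lambda_i};\nabla^nG)
=\int_s^t\frac1n\sum_{u\in\bb L^n_r}\mc Y^n_r(i_{\epsilon_n}(u))^2K_{\epsilon_n}(u)\,dr=:\mc A^{n,\epsilon}_{s,t}(G).
\]
We apply \eqref{e.bg} to $f=\xi_{\{0,1\}}$, for which $\psi_f''=2$, and to each $\Lambda_i$. Averaging over $i$ gives
\begin{equation}
\label{e.micro}
\limsup_{n\to\infty}\bb E_n\big[(\mc A^n_{s,t}(G)-\mc A^{n,\epsilon}_{s,t}(G))^2\big]\le C\epsilon\,(t-s)\|G\|_1^2 .
\end{equation}

Since $i_\epsilon(u)$ is not a test function, passing to the limit requires an approximation. Let $\delta\in(0,1)$, and choose $N$ with $\int_{|u|\ge N}|K_\epsilon|\le\delta$. The map $u\mapsto i_\epsilon(u)$ is continuous into $L^2(\bb R)$. So we can split $[-N,N)$ into finitely many intervals $I_k$ and find $\phi_k\in\mc C_c^\infty(\bb R)$ with $\|i_\epsilon(u)-\phi_k\|_{L^2}\le\delta$ for $u\in I_k$. The functional
\[
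\Phi(y)=\sum_k\int_{I_k}K_\epsilon(u)\,du\int_s^ty_r(\phi_k)^2\,dr
\]
is continuous on $\mc D([0,T],\mc S'(\bb R))$. Use $E|X^2-Z^2|\le\|X-Z\|_{L^2}\|X+Z\|_{L^2}$ together with
\[
E[\mc Y_r(\phi)^2]=\chi(\rho)\int\phi^2,\qquad
\bb E_n[\mc Y^n_r(\phi)^2]=\frac{\chi(\rho)}n\sum_{u\in\bb L^n_r}\phi(u)^2 .
\]
A Riemann sum over $\bb L^n_r$ differs from the corresponding integral by at most $1/n$ times the total variation of the integrand, uniformly in $r$. We thus obtain
\[
E|\mc A^\epsilon_{s,t}(G)-\Phi(\mc Y)|\le C'\delta,\qquad
\limsup_{n\to\infty}\bb E_n|\mc A^{n,\epsilon}_{s,t}(G)-\Phi(\mc Y^n)|\le C'\delta,
\]
with $C'$ depending only on $\epsilon$, $G$ and $T$. Now $\mc A^n_{s,t}(G)-\Phi(\mc Y^n)$ converges in distribution to $\mc A_{s,t}(G)-\Phi(\mc Y)$, and $\delta$ is arbitrary. Hence $\mc A^n_{s,t}(G)-\mc A^{n,\epsilon}_{s,t}(G)$ converges in distribution to $\mc A_{s,t}(G)-\mc A^\epsilon_{s,t}(G)$, and \eqref{e.micro} gives \eqref{e.en2}.

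Taking $s=0$ and $\epsilon\to0$ in \eqref{e.en2} proves a), in $L^2$. In particular $\mc A$ is determined by $\mc Y$ and adapted to its completed filtration.

\subsubsection*{The martingale}
Define $M_t(G)$ by the formula in b); it is continuous and adapted. By \eqref{e.dec} and \eqref{e.rem}, the finite-dimensional distributions of $(\mc Y^n,M^n(G))$ converge to those of $(\mc Y,M(G))$. Let $\Theta$ be a bounded continuous function of finitely many variables $y_{r_i}(G_i)$ with $r_i\le s$. Then
\[
\bb E_n\big[(M^n_t(G)-M^n_s(G))\,\Theta(\mc Y^n)\big]=0 .
\]
The variables $M^n_t(G)$ are bounded in $L^2$, so this identity passes to the limit, and $M(G)$ is a martingale. By \eqref{e.bm}, it has the law of a Brownian motion of variance $\chi(\rho)\varphi'(\rho)\|G\|_1^2\,t$. The quadratic variation of a continuous martingale is the limit in probability of its sums of squared increments, so it equals $\chi(\rho)\varphi'(\rho)\|G\|_1^2\,t$. This proves b) and completes the proof of Theorem \ref{t.main}. \qed

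\medskip
Finally, the bounds \eqref{e.inc} for $\mc A^n$ and $\mc I^n$ pass to the limit. The first is the moment bound of Corollary \ref{c.hol}. By Kolmogorov's continuity theorem, $\mc A_t(G)$ and $\mc I_{0,t}(G)$ are H\"older continuous of every order less than $1/4$. So is the Brownian motion $M_t(G)$, and the corollary follows from b). \qed

\end{document}
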